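\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{The chromatic numbers of closed graphs\\ along the Borel hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bS}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\bP}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\bD}[1]{{\bf\Delta}^{0}_{#1}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05, 05C15}
\footnotetext{{\it Keywords and phrases.} Borel chromatic number, Borel class, closed graph, compact space}}

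\noindent{\bf Abstract.} We determine all the possible sequences of $\bD{\xi}$ chromatic numbers of a nonempty closed graph, on any perfect zero-dimensional Polish space. On the Baire space, every non-increasing sequence in $\{2,3,\dots,\aleph_0\}$ occurs. On the Cantor space there are exactly two more restrictions: the values are finite, and a graph with a Borel 2-coloring has a $\bD{3}$-measurable one.

\section{Introduction}

The theory of Borel colorings of definable graphs goes back to Kechris, Solecki and Todor\v cevi\'c [K-S-T]. Lecomte and Zelen\'y [L-Z1] refined it by taking the Borel rank of the coloring into account. A {\bf graph} on a Polish space $X$ is a symmetric irreflexive set $G\subseteq X^2$, and a {\bf coloring} of $G$ is a map $c$ on $X$ with $c(x)\neq c(x')$ whenever $(x,x')\in G$. For $1\leq\xi<\omega_1$, let $\chi_\xi(G)$ be the least $\kappa\leq\aleph_0$ for which there is a coloring $c:X\to\kappa$ that is $\bD{\xi}$-measurable, i.e., has $\bD{\xi}$ fibers.

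If $G$ is closed and $X$ is zero-dimensional, then each point has a clopen neighborhood containing no edge. So $\chi_1(G)$ exists, and it is finite if $X$ is compact. We call $\big(\chi_\xi(G)\big)_{1\leq\xi<\omega_1}$ the {\bf spectrum} of $G$. This sequence is non-increasing, and its eventual value is the Borel chromatic number of $G$.\bigskip

A simple graph may have only complicated colorings. For each $\xi$, [L-Z2] provides a difference of two closed sets which has a Borel 2-coloring and no $\bD{\xi}$-measurable countable coloring. Our starting point is the main theorem of [L-Z3]: for each $\xi$, there is a closed graph $G$ on $\omega^\omega$, generated by a partial injection with disjoint domain and range, with Borel chromatic number two and $\chi_\xi(G)=\aleph_0$. This is a lower bound at one level, and the non-compactness of the space is used to make the graph closed.

Since then, Greenberg, Lecomte, Turetsky and Zelen\'y [G-L-T-Z] have developed a forcing method for excluding countable colorings of a given class. Weilacher [W] has separated the finite Baire classes for locally checkable labeling problems on free groups. Continuous colorings on compact spaces are studied in [L] and [R-L-Z]. Two questions are natural. Can all the numbers $\chi_\xi(G)$ be prescribed at once? And what remains of [L-Z3] on a compact space? We answer both.\bigskip

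\noindent{\bf Theorem} {\it Let $X$ be a nonempty perfect zero-dimensional Polish space, and let $\vec\kappa=(\kappa_\xi)_{1\leq\xi<\omega_1}$ be a non-increasing sequence in $\{2,3,\dots,\aleph_0\}$.\smallskip

(a) If $X$ is not $K_\sigma$, then $\vec\kappa$ is the spectrum of a closed graph on $X$. If moreover $\vec\kappa$ is eventually $2$, then we can take the symmetrization of a closed set which is the graph of a partial injection with disjoint domain and range.\smallskip

(b) If $X$ is $K_\sigma$ and not compact, then $\vec\kappa$ is the spectrum of a closed graph on $X$ if and only if
\begin{equation}
\kappa_3=2\quad\mbox{or}\quad\kappa_\xi\geq 3\mbox{ for every }\xi.\tag{$*$}
\end{equation}

(c) If $X$ is compact, then $\vec\kappa$ is the spectrum of a closed graph on $X$ if and only if $\kappa_1$ is finite and $(*)$ holds.}\bigskip

Only the empty graph has the value $1$ in its spectrum, so this is a complete classification. Part (a) contains the theorem of [L-Z3]. By (b), that theorem fails on every such $K_\sigma$ space as soon as $\xi\geq 3$. However, one more color restores the phenomenon. For each $\xi$, there is a closed graph on $\omega\times 2^\omega$ with $\chi_\xi=\aleph_0$ and $\chi_{\xi+1}=3$. For each $\xi$ and each finite $n\geq 3$, there is a closed graph on $2^\omega$ with $\chi_\xi=n$ and $\chi_{\xi+1}=3$.\bigskip

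Section 2 contains a coding which turns $\bD{\xi}$-measurable maps into continuous ones. It is a variant of the Baire category method of M\'atrai [M], used in [L-Z2] and [L-Z3]. Section 3 proves that $(*)$ is necessary. The graphs are built in Section 4, where the main difficulty is to control the edges added by a compactification.

\section{Coherent labelings}

\noindent{\bf Notation.} Concatenation is denoted by juxtaposition, $|s|$ is the length of $s$, and $N_s$ is the set of infinite sequences extending $s$. We refer to [K] for classical descriptive set theory.\bigskip

Fix $1\leq\xi<\omega_1$. We choose a tree $T\subseteq\omega^{<\omega}$ and a map $\rk:T\to\xi+1$ such that\smallskip

- $\rk(\emptyset)=\xi$, and the nodes of rank $0$ are the leaves of $T$,\smallskip

- if $\rk(t)>0$, then all the {\bf children} $tk$ of $t$ (for $k\in\omega$) are in $T$ and have rank less than $\rk(t)$, and, for each $\beta<\rk(t)$, only finitely many of them have rank less than $\beta$.\smallskip

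\noindent For this, give rank $\beta$ to the children of a node of rank $\beta+1$, and use an increasing cofinal sequence at limit ranks. A node is {\bf inner} if it is neither the root nor a leaf.

\begin{defi} A map $\ell:T\setminus\{\emptyset\}\to 2$ is a {\bf coherent labeling} if, for each inner node $t$, the set $w_t:=\{k\in\omega\mid\ell(tk)\neq\ell(t)\}$ is finite.\end{defi}

Let $W$ be the product, indexed by the inner nodes, of copies of the discrete space of finite subsets of $\omega$. It is a singleton if $\xi=1$, and is homeomorphic to $\omega^\omega$ otherwise. A coherent labeling is determined by the sequence $y\in 2^\omega$ of labels of the children of the root and by $w:=(w_t)\in W$, and both can be chosen freely. So we identify the set of coherent labelings with $2^\omega\times W$.

Let $Z$ be the Cantor space of all maps from the set of leaves into $2$, and let
$$e:2^\omega\times W\to Z$$
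send a coherent labeling to its restriction to the leaves. Each label depends on finitely many coordinates of $(y,w)$, so $e$ is continuous. We first see that $y$ can be read from $e(y,w)$.

\begin{lem}\label{decode} The map $e$ is injective. If $Y\subseteq 2^\omega$ is countable and compact and $h:Y\to 2$ is any map, then there is a $\bD{\xi+1}$-measurable $h^*:Z\to 2$ with $h^*\big(e(y,w)\big)=h(y)$ for all $(y,w)\in Y\times W$.\end{lem}

\begin{proof} For $\varepsilon\in 2$, put $S^\varepsilon_t:=\{z\in Z\mid z(t)=\varepsilon\}$ if $t$ is a leaf, and
$$S^\varepsilon_t:=\bigcup_{k}\ \bigcap_{l\geq k}\ (Z\setminus S^{1-\varepsilon}_{tl})$$
if $t$ is inner. By induction on the rank, $S^\varepsilon_t\in\bS{\rk(t)+1}$, and $e(\ell)\in S^\varepsilon_t$ is equivalent to $\ell(t)=\varepsilon$. In particular, $e$ is injective.

The set $D:=\bigcap_k\,(S^0_{(k)}\triangle S^1_{(k)})$ is $\bP{\xi+1}$ and contains the range of $e$. Define $\pi:D\to 2^\omega$ by $\pi(z)(k)=\varepsilon\Leftrightarrow z\in S^\varepsilon_{(k)}$. Then $\pi\big(e(y,w)\big)=y$, and the preimages of open sets under $\pi$ are $\bS{\xi}$ in $D$. Every subset of $Y$ is $G_\delta$ in $2^\omega$. So the preimages under $\pi$ of the two fibers of $h$ are disjoint $\bP{\xi+1}$ subsets of $Z$. They can be separated by a $\bD{\xi+1}$ set ([K, 22.16]), which gives $h^*$.\end{proof}

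The next lemma is a version of the untagging lemma of [G-L-T-Z], which was inspired by Steel's forcing [S]. The trees and the scheme of the proof are the same. Our labelings are different, so that the parameter space $W$ does not depend on $y$. For $E,E'\subseteq 2^\omega\times W$, we write $E\approx E'$ if the section $(E\triangle E')_y$ is meager in $W$ for {\it every} $y\in 2^\omega$.

\begin{lem}\label{open} If $S\in\bS{\xi}(Z)$, then $e^{-1}(S)\approx O$ for some open $O\subseteq 2^\omega\times W$.\end{lem}

\begin{proof} Let $t^+$ consist of $t$ and its children. For $1\leq\alpha\leq\xi$, let $\tau_\alpha$ be the topology on $2^\omega\times W$ generated by the sets $\{\ell'\mid\ell'=\ell\mbox{ on }t^+\}$, where $\ell$ is coherent and $\rk(t)<\alpha$. These topologies increase with $\alpha$ and are coarser than the product topology.

\head{Claim} {\it If $1\leq\beta<\xi$, $F$ is $\tau_\beta$-closed and $F^\circ$ is the $\tau_{\beta+1}$-interior of $F$, then $F\approx F^\circ$.}\bigskip

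The sections of $F$ are closed. So it is enough to take $\ell=(y,w)$ with $w$ in the interior of $F_y$, and to show that $\ell\in F^\circ$. There is a finite subtree $A\ni\emptyset$ of $T$ such that $F$ contains every coherent labeling which agrees with $\ell$ on the set $A'$ of children of nodes of $A$. We add to $A$ the children of rank $<\beta$ of its nodes of rank $>\beta$, and $A$ remains finite. The set
$$U:=\{\ell'\mid\ell'=\ell\mbox{ on }t^+\mbox{ for each }t\in A\mbox{ with }\rk(t)\leq\beta\}$$
is a $\tau_{\beta+1}$-neighborhood of $\ell$. Let $\ell'\in U$. Then $\ell'$ agrees with $\ell$ at each node of $A'$ of rank $<\beta$, since either the parent of this node has rank $\leq\beta$, or the node itself is in $A$.

Let $B$ be a finite set of nodes of rank $<\beta$, and let $B^*\supseteq B$ be the set of nodes extending a node of $B$. We define $\ell''$ to be $\ell$ on $A'$ and $\ell'$ on $B^*$, which is consistent by what we just saw. Every other node receives the label of its parent. The labeling $\ell''$ is coherent at the inner nodes in $A\cup B^*$. Any other inner node has no child in $A'$, and its children in $B^*$ belong to $B$, so $\ell''$ is coherent there too. Thus $\ell''\in F$, and $\ell''=\ell'$ on $t^+$ for each $t\in B$. As $B$ is arbitrary and $F$ is $\tau_\beta$-closed, $\ell'\in F$. Hence $U\subseteq F$.\hfill$\diamond$\bigskip

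We now show, by induction on $1\leq\alpha\leq\xi$, that if $S\in\bS{\alpha}(Z)$ then $e^{-1}(S)\approx O$ for some $O\in\tau_\alpha$. If $\alpha=1$, then $e^{-1}(S)\in\tau_1$. Otherwise $S=\bigcup_kS_k$, with $S_k\in\bP{\beta_k}$ and $1\leq\beta_k<\alpha$. By induction, $e^{-1}(S_k)$ is equivalent to a $\tau_{\beta_k}$-closed set, hence to a $\tau_\alpha$-open set by the claim. We take the union of these sets.\end{proof}

We will use Lemma \ref{open} in the following form.

\begin{lem}\label{generic} Let $Y\subseteq 2^\omega$ be countable and compact, $P$ be a nonempty Polish space, and $c$ be a $\bD{\xi}$-measurable map from $Z\times P$ into a finite set. Then there are a nonempty open set $V\subseteq W\times P$, a comeager subset $C$ of $V$, and a continuous map $d$ on $Y$ such that
$$c\big(e(y,w),p\big)=d(y)\quad\mbox{for all }y\in Y\mbox{ and }(w,p)\in C.$$\end{lem}

\begin{proof} Fix $p\in P$. For each value $a$, Lemma \ref{open} gives an open set $O_a$ associated with $\{z\mid c(z,p)=a\}$. As $Y$ is countable, comeager many $w$ satisfy
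$$\forall y\in Y\ \ \forall a\ \ \ c\big(e(y,w),p\big)=a\Leftrightarrow(y,w)\in O_a.$$
For these $w$, the map $y\mapsto c\big(e(y,w),p\big)$ is continuous on $Y$.

Since $Y$ is compact, there are only countably many continuous maps $d$ from $Y$ into our finite set. The sets $C_d:=\{(w,p)\mid\forall y\in Y\ \ c(e(y,w),p)=d(y)\}$ are Borel, and their union is comeager by the Kuratowski-Ulam theorem. So one of them is comeager in a nonempty open set.\end{proof}

\section{Two-colorings of $K_\sigma$ graphs}

The analytic graphs with a Borel 2-coloring are characterized by a dichotomy in [C-M-S-V]. For $K_\sigma$ graphs, the rank of the coloring can be bounded. The argument follows the pattern of the classical proof of the ${\cal G}_0$-dichotomy (see [Mi]), with compactness replacing the separation theorem.

\begin{thm}\label{two} Let $G$ be a $K_\sigma$ graph on a Polish space $X$. If $G$ has a Borel 2-coloring, then it has a $\bD{3}$-measurable 2-coloring.\end{thm}

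\begin{proof} Let $D$ be the projection of $G$, $O$ be the set of pairs joined by a walk of odd length, and $E:=O\circ O$. These sets are $K_\sigma$, and we write $O=\bigcup_mO_m$ with $O_m$ compact. For $R\subseteq X^2$, put $R[K]:=\{x\mid\exists x'\in K\ (x,x')\in R\}$.

Let $K\subseteq D$ be compact. Then $E[K]$ and $O[K]$ are $K_\sigma$, and $K\subseteq E[K]$. If $(x,x')\in G$, then $x\in E[K]\Leftrightarrow x'\in O[K]$. So
$$S(K):=E[K]\,\triangle\,O[K]$$
is a union of connected components of $G$, on which the characteristic function of $E[K]$ is a coloring. Call a set {\bf small} if it is covered by countably many sets of the form $S(K)$.

Assume first that $D$ is small, say $D=\bigcup_jS(K_j)$. We give the color $1$ to $x\in D$ if $x\in E[K_j]$ for the least $j$ with $x\in S(K_j)$, and the color $0$ to all other points of $X$. This is a coloring. Both fibers are countable unions of finite Boolean combinations of $K_\sigma$ sets, so they are $\bS{3}$, and we are done.\bigskip

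Assume now that $D$ is not small. We will see that $G$ has no Borel 2-coloring. Fix a compatible metric on $X$. We construct natural numbers $m_k$ and compact sets $\Phi_k$ of maps from the set $2^k$ of binary sequences of length $k$ into $D$. Writing $\Phi_k(s):=\{\phi(s)\mid\phi\in\Phi_k\}$, we require that\smallskip

(1) $\Phi_k(0^k)$ is not small,\smallskip

(2) $\Phi_k(s)$ has diameter at most $2^{-k}$ for each $s\in 2^k$,\smallskip

(3) if $\phi\in\Phi_{k+1}$, then the maps $s\mapsto\phi(s0)$ and $s\mapsto\phi(s1)$ are in $\Phi_k$, and $\big(\phi(0^k0),\phi(0^k1)\big)\in O_{m_k}$.\smallskip

\noindent The small sets form a $\sigma$-ideal and $D$ is $K_\sigma$, which gives $\Phi_0$. Given $\Phi_k$, let $K:=\Phi_k(0^k)$. As $K\setminus O[K]\subseteq S(K)$, there is $m_k$ such that $K\cap O_{m_k}[K]$ is not small. The set $\Psi$ of all maps $\phi$ satisfying the conclusion of (3) is compact, and $\Psi(0^{k+1})=K\cap O_{m_k}[K]$. We write $\Psi$ as a finite union of compact sets satisfying (2) for $k+1$. One of them satisfies (1), and we take it as $\Phi_{k+1}$.

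For $\alpha\in 2^\omega$, the nonempty compact sets $\Phi_k(\alpha|k)$ decrease to a point $f(\alpha)$, and $f$ is continuous. If $\phi\in\Phi_{k+1+l}$, then $\big(\phi(0^k0(\alpha|l)),\phi(0^k1(\alpha|l))\big)\in O_{m_k}$ by (3). Letting $l$ go to infinity, we get $\big(f(0^k0\alpha),f(0^k1\alpha)\big)\in O_{m_k}$.

Suppose that $c$ is a Borel 2-coloring of $G$, and put $d:=c\circ f$. Then $d(0^k0\alpha)\neq d(0^k1\alpha)$ for all $k$ and $\alpha$. Replacing the ones of $s\in 2^{<\omega}$ by zeros, from left to right, we obtain
$$d(s\alpha)\equiv d(0^{|s|}\alpha)+\sum_{i<|s|}s(i)\pmod 2.$$
So $d(s0\alpha)\neq d(s1\alpha)$ for all $s$ and $\alpha$. Hence $d$ is constant on no comeager subset of any $N_s$, which is impossible for a Borel map.\end{proof}

\section{Proof of the main result}

We start with an example showing that the class $\bD{3}$ is optimal in Theorem \ref{two}. It also provides the countable graph on which the main lemma is built. It is modeled on the Borsuk graphs and the generalized Mycielski graphs (see [Ma]). We use the Lusternik-Schnirelmann-Borsuk theorem [Ma, Theorem 2.1.1]: if the sphere $S^{d-1}$ is covered by $d$ closed sets, then one of them contains two antipodal points.

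\head{Example.} {\it For each natural number $n\geq 3$, there are\smallskip

- a closed graph $\mathbb{G}_n$ on $2^\omega$ with $\chi_1=\chi_2=n$ and $\chi_3=2$,\smallskip

- a closed graph $\mathbb{H}_n$ on a countable compact subset of $2^\omega$ with $\chi_1=n$ and $\chi_2=2$.}\bigskip

Put $d:=n-1$, $I:=\{-1,1\}\times 2^\omega$ and $-(\theta,\beta):=(-\theta,\beta)$. Let $R$ be the least reflexive symmetric relation on $I$ containing $\big((1,0^\infty),(-1,0^\infty)\big)$ and the pairs
$$\big((\theta,s\varepsilon^\infty),(\theta,s(1-\varepsilon)\varepsilon^\infty)\big)\qquad(\theta=\pm 1,\ s\in 2^{<\omega},\ \varepsilon\in 2).$$
These pairs accumulate only at the diagonal, so $R$ is closed. We define a closed graph on the Cantor space $I^d$ by
$$(x,x')\in\mathbb{G}_n\ \Leftrightarrow\ \forall i<d\ \ (x_i,-x'_i)\in R\ \ \wedge\ \ \exists i<d\ \ x_i=-x'_i\in\{-1,1\}\times\{1^\infty\}.$$

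Put $\sg(\theta,\beta):=\theta$ if $\beta$ is eventually $1$, and $\sg(\theta,\beta):=0$ otherwise. If $(x,x')\in\mathbb{G}_n$, then $\sg(x_i)=-\sg(x'_i)$ for each $i$, and these numbers are not all zero. So the first nonzero $\sg(x_i)$ (or $1$, if there is none) defines a $\bD{3}$-measurable 2-coloring.

Each closed set $\{x\mid x_i=(1,1^\infty)\}$ contains no edge. By compactness, it has a clopen neighborhood containing no edge. Every edge has an endpoint in one of these $d$ neighborhoods, so $\chi_1(\mathbb{G}_n)\leq d+1$.

For $\beta\in 2^\omega$, put $C_\beta:=\{\beta\}\cup\{(\beta|k)\varepsilon^\infty\mid k\in\omega,\ \varepsilon\in 2\}$. This set is countable and compact, and its points other than $\beta$ are isolated. For $\alpha\in(2^\omega)^d$, put $Y_\alpha:=\prod_{i<d}(\{-1,1\}\times C_{\alpha_i})$.

\head{Claim} {\it No continuous map $c:Y_\alpha\to d$ is a coloring of $\mathbb{G}_n\cap Y_\alpha^2$.}\bigskip

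Say that $(\theta,\beta)$ and $(\theta',\beta')$ are $k$-close if $\theta=\theta'$ and $\beta|k=\beta'|k$. Choose $k$ such that $c(x)=c(x')$ whenever $x_i$ and $x'_i$ are $k$-close for all $i$. Let $\alpha_i^0,\dots,\alpha_i^{2k+1}$ be the sequence
$$(\alpha_i|0)0^\infty,\ \dots,\ (\alpha_i|k)0^\infty,\ (\alpha_i|k)1^\infty,\ \dots,\ (\alpha_i|0)1^\infty.$$
Put $J:=\{\pm(l+\frac12)\mid 0\leq l\leq 2k+1\}$, $\mu:=\max J$, and $\gamma_i\big(\theta(l+\frac12)\big):=(\theta,\alpha_i^l)$. The map $\gamma_i:J\to I$ is odd, $\gamma_i(\mu)=(1,1^\infty)$, and the images of two consecutive points of $J$ are $R$-related or $k$-close. Let $\gamma:J^d\to Y_\alpha$ be the product map.

For $a<d$, let $F_a$ be the set of points of the boundary of $[-\mu,\mu]^d$ which are at distance at most $\frac12$, in the supremum norm, from some $u\in J^d$ with $c\big(\gamma(u)\big)=a$. These $d$ closed sets cover the boundary, so one of them contains two points $v$ and $-v$. The corresponding $u,u'\in J^d$ satisfy $|u_i+u'_i|\leq 1$ for all $i$, and $u_i=-u'_i=v_i$ at any coordinate where $|v_i|=\mu$. Put $x:=\gamma(u)$ and $x':=\gamma(u')$. Whenever $(x_i,-x'_i)\notin R$, these two points are $k$-close, and we replace $x_i$ with $-x'_i$. This does not change $c(x)$, and produces an edge whose endpoints have the same color.\hfill$\diamond$\bigskip

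Every subset of $Y_\alpha$ is $\bD{2}$, so we can take $\mathbb{H}_n:=\mathbb{G}_n\cap Y_\alpha^2$, for any $\alpha$.

Finally, let $c:I^d\to d$ be $\bD{2}$-measurable. Choose $A\subseteq d$, and fix all the signs, as well as eventually constant sequences at the coordinates outside $A$. Then $c$ induces a Baire class one map on $(2^\omega)^A$, whose points of continuity form a comeager set. There are countably many such choices, so there is $\alpha$ such that $\alpha|A$ is a point of continuity for each of them. Given $x\in Y_\alpha$, let $A:=\{i\mid x_i=(\pm1,\alpha_i)\}$. The points of $Y_\alpha$ near $x$ have the same signs as $x$, and the same coordinates outside $A$. So $c|Y_\alpha$ is continuous at $x$. By the claim, $c$ is not a coloring. Thus $\chi_2(\mathbb{G}_n)\geq n$, which completes the example.\bigskip

The next two lemmas use an idea from the induction in [L-Z3]. We take copies of one space indexed by a tree, and a node of the tree records open sets on which a hypothetical coloring is known in the preceding copies. We first treat the case where no compactness is required.

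\begin{lem}\label{baire} Let $1\leq\xi<\omega_1$ and $2\leq n\leq\aleph_0$. Then there are a zero-dimensional Polish space $X$ and a closed set $\Gamma\subseteq X^2$, which is the graph of a partial injection with disjoint domain and range, such that $G:=\Gamma\cup\Gamma^{-1}$ satisfies $\chi_1(G)=\chi_\xi(G)=n$ and $\chi_{\xi+1}(G)=2$.\end{lem}

\begin{proof} Put $y_k:=0^k1^\infty$, $Y:=\{y_k\mid k\in\omega\}\cup\{0^\infty\}$, and $X:=\omega^{<n}\times Z\times\omega^\omega$, where $\omega^{<n}$ is discrete. Fix a countable basis of $W$ made of nonempty clopen sets. Let $(U_q,\sigma_q,k_q)_{q\in\omega}$ enumerate the triples made of an element of this basis, an element of $\omega^{<\omega}$ and a natural number.

To each pair $(t,i)$, with $t=(t_0,\dots,t_j)\in\omega^{j+1}$ and $i<j<n$, we assign in a one-to-one way a natural number $l\geq\max(k_{t_i},k_{t_j})$. We also choose homeomorphisms (see [K, 7.7])
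$$\psi:U_{t_j}\times\omega^\omega\to N_{\sigma_{t_i}l},\qquad\psi':U_{t_i}\times\omega^\omega\to N_{\sigma_{t_j}}.$$
Let $\Gamma_{t,i}$ be the set of pairs
$$\Big(\big(t|i,\ e(y_{2l},w),\ \psi(w',u)\big),\ \big(t|j,\ e(y_{2l+1},w'),\ \psi'(w,u)\big)\Big),$$
for $(w,w',u)\in U_{t_i}\times U_{t_j}\times\omega^\omega$, and let $\Gamma$ be the union of the sets $\Gamma_{t,i}$.\bigskip

As $e$ is injective, either point of such a pair determines its position in the pair, the number $l$, and $(w,w',u)$. So $\Gamma$ is the graph of a partial injection with disjoint domain and range.

The last coordinates of the two points range over clopen sets, and together they determine $(w,w',u)$ continuously. So $\Gamma_{t,i}$ is closed. The first coordinates $t|i$ and $t|j$ determine $t_i$, and $(N_{\sigma_{t_i}l})_{l\in\omega}$ is a locally finite family in $\omega^\omega$. So the family $(\Gamma_{t,i})$ is locally finite, and $\Gamma$ is closed.

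The length of the first coordinate is a continuous $n$-coloring. Lemma \ref{decode}, applied to a map $h$ with $h(y_k)\equiv k\pmod 2$, gives a $\bD{\xi+1}$-measurable 2-coloring.\bigskip

Let $m<n$, and let $c:X\to m$ be $\bD{\xi}$-measurable. We choose $t_0,\dots,t_m$ successively. Lemma \ref{generic}, applied to $c(t|i,\cdot,\cdot)$, gives a map on $Y$ which is constant near $0^\infty$. So we can find $t_i$, a color $a_i$ and a comeager subset $C_i$ of $U_{t_i}\times N_{\sigma_{t_i}}$ such that
$$c\big(t|i,e(y_k,w),p\big)=a_i\quad\mbox{if }k\geq k_{t_i}\mbox{ and }(w,p)\in C_i.$$
There are $i<j\leq m$ with $a_i=a_j$. Consider $\Gamma_{t|(j+1),i}$. The maps sending $(w,w',u)$ to $\big(w,\psi(w',u)\big)$ and to $\big(w',\psi'(w,u)\big)$ are homeomorphisms onto open subsets of $U_{t_i}\times N_{\sigma_{t_i}}$ and $U_{t_j}\times N_{\sigma_{t_j}}$ respectively. So some $(w,w',u)$ is sent into $C_i$ by the first and into $C_j$ by the second. It gives a monochromatic edge. Hence $\chi_\xi(G)\geq n$.\end{proof}

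In this proof, a sequence of edges along which $w$ has no convergent subsequence simply has no limit. In a compact space it has limit points, and we know nothing about their $Z$-coordinates. In our main lemma, each vertex carries an extra sequence $p$ over a finite alphabet. The $Z$-coordinate matters only if $\liminf p=0$, and the sequences $p$ are arranged so that the limit edges are properly colored whatever their $Z$-coordinates are.

\begin{lem}\label{main} Let $2\leq\xi<\omega_1$, $k\in\omega$, and let $H$ be a nonempty closed graph on a countable compact set $Y\subseteq 2^\omega$, having a 2-coloring. Then there are a zero-dimensional compact metrizable space $X$, a closed graph $G$ on $X$ and a continuous map $f:X\to Y$ such that\smallskip

(a) $\chi_1(G)=\chi_\xi(G)=\chi_1(H)$,\smallskip

(b) $\chi_{\xi+1}(G)\leq 3$,\smallskip

(c) for each $(x,x')\in G$, there is $(y,y')\in H$ with $f(x)|k=y|k$ and $f(x')|k=y'|k$.\end{lem}

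\begin{proof} Put $n:=\chi_1(H)$, let $h:Y\to 2$ be a coloring of $H$, and let $h^*$ be given by Lemma \ref{decode}. We identify $W$ with $\omega^\omega$.

\head{A finite quotient of $H$}\bigskip

For $K\geq k$, let $(Y_i)_{i<M}$ enumerate the nonempty sets of the form $Y\cap N_s$ with $s\in 2^K$, and put
$$F:=\{(i,j)\in M^2\mid H\cap(Y_i\times Y_j)\neq\emptyset\}.$$
If $F$ had a closed walk of length $7$ for infinitely many $K$, then so would $H$, by compactness. So we can fix $K$ such that $F$ has no such walk, and such that some continuous $n$-coloring of $H$ is constant on each $Y_i$. Then $F$ is an $n$-colorable graph, with no closed walk of length $1$, $3$, $5$ or $7$. Let $\delta$ be its graph distance, with values in $\omega\cup\{\infty\}$. For $l<M$ and $(i,j)\in F$,
\begin{equation}\label{dist}
\delta(l,i)\mbox{ and }\delta(l,j)\mbox{ are consecutive integers, or are both at least }4.
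\end{equation}

For $q\in\omega$ and $y\in Y$, let $r_q(y)$ be the lexicographically least element of $Y\cap N_{y|(K+q)}$. The map $r_q$ is continuous, has finite range and sends each $Y_i$ into itself. The sequence $(r_q)$ converges uniformly to the identity.

\head{Lists of colors}\bigskip

Choose $m\geq 3$ and pairwise distinct words $a_i=a_i(1)\cdots a_i(m)$ over $\{0,1,2\}$, for $i<M$, which begin with $2,0,1$ and have no two equal consecutive letters. Put $A:=\{0,\dots,m\}$,
$$L_i(0):=\{0,1\},\qquad L_i(b):=\{a_i(b)\}\ \mbox{ if }1\leq b\leq m.$$

\noindent{\bf Claim} {\it If $i\neq j$, then there is a non-decreasing map $g_{ij}:A\to A$ such that $L_i(b)\cap L_j\big(g_{ij}(b)\big)=\emptyset$ for each $b\in A$.}\bigskip

Let $b_0$ be the first place where $a_i$ and $a_j$ differ. If $b<b_0$, then $L_i(b)=L_j(b)$ is disjoint from $L_j(b+1)$, and we put $g_{ij}(b):=b+1$. We put $g_{ij}(b_0):=b_0$. If $b>b_0$, then one of the distinct letters $a_j(b-1)$, $a_j(b)$ differs from $a_i(b)$, and we choose $g_{ij}(b)\in\{b-1,b\}$ accordingly. This map is non-decreasing.\hfill$\diamond$\bigskip

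We apply $g_{ij}$ letter by letter to finite and infinite words. For $p\in A^\omega$, put $L_i(p):=L_i(\liminf p)$. A non-decreasing map on $A$ commutes with $\liminf$, so
\begin{equation}\label{lists}
L_i(\sigma p)\cap L_j\big(\sigma'g_{ij}(p)\big)=\emptyset\qquad(i\neq j,\ \ \sigma,\sigma'\in A^{<\omega},\ \ p\in A^\omega).
\end{equation}

\head{The graph}\bigskip

Let $\nu:\omega\to\omega^{<\omega}\setminus\{\emptyset\}$ take each value infinitely often, and put $\hat u:=\nu(|u|)$ for $u\in A^{<\omega}$. Any word can be extended to a word $u$ with a prescribed $\hat u$. So, for $\rho\in\omega^{<\omega}$ and $\sigma\in A^{<\omega}$,
\begin{equation}\label{dense}
\mbox{each nonempty open subset of }N_\rho\times N_\sigma\mbox{ contains some }N_{\rho\hat u}\times N_{\sigma u}.
\end{equation}
We give $A^{\leq\omega}$ the compact topology obtained by identifying a finite word $u$ with $u*^\infty$, where $*$ is a new letter. The finite words are isolated. Let $X$ be the topological sum of the spaces
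$$X_i:=(A^{\leq\omega})^i\times Y_i\times Z\times A^\omega\qquad(i<M),$$
and let $f$ be the second coordinate. For $s\in(A^{<\omega})^i$, $y\in Y_i$ and $(w,p)\in W\times A^\omega$, put $\|s\|:=\sum_{l<i}|s_l|$ and
$$x_s(y,w,p):=\big(s,\ r_{\|s\|}(y),\ e(y,w),\ p\big)\in X_i.$$
For $l<j<M$, let $b_{l,j}\in A$ be $3$ if $\delta(l,j)=1$, $2$ if $\delta(l,j)\in\{2,3\}$, and $1$ if $\delta(l,j)\geq 4$. Thus $L_i(b_{l,j})$ is respectively $\{1\}$, $\{0\}$ and $\{2\}$, for every $i$.

Given $i<j<M$, $(y,y')\in H\cap(Y_i\times Y_j)$ and $t\in(A^{<\omega})^\omega$, we define
$$\begin{array}{lcl}
w&:=&\hat t_i\ \hat t_{j+1}\ \hat t_{j+3}\ \cdots,\\[3pt]
w'&:=&\hat t_j\ \hat t_{j+2}\ \hat t_{j+4}\ \cdots,\\[3pt]
p&:=&t_i\ b_{i+1,j}^{|t_{i+1}|}\cdots b_{j-1,j}^{|t_{j-1}|}\ g_{ji}(t_j)\ 0\ t_{j+1}\ 0\ g_{ji}(t_{j+2})\ 0\ t_{j+3}\ 0\ \cdots,\\[3pt]
p'&:=&t_j\ 0\ g_{ij}(t_{j+1})\ 0\ t_{j+2}\ 0\ g_{ij}(t_{j+3})\ 0\ \cdots.
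\end{array}$$
We call $\big(x_{t|i}(y,w,p),\,x_{t|j}(y',w',p')\big)$ the {\bf basic edge} with parameters $(i,j,y,y',t)$. Let $G$ be the symmetrization of the closure of the set of basic edges.

Note that $G\subseteq\bigcup_{(i,j)\in F}X_i\times X_j$. So $G$ is a closed graph, $\chi_1(G)\leq n$, and (c) holds.

\head{The lower bound}\bigskip

Let $c:X\to n-1$ be $\bD{\xi}$-measurable. We choose, by induction on $i<M$, a word $t_i\in A^{<\omega}$, a comeager subset $C_i$ of $V_i:=N_{\hat t_i}\times N_{t_i}$, and a continuous map $d_i:Y_i\to n-1$ such that
$$c\big(x_{t|i}(y,w,p)\big)=d_i(y)\quad\mbox{if }y\in Y_i\mbox{ and }(w,p)\in C_i.$$
To do this, put $s:=t|i$ and $r:=r_{\|s\|}$, and apply Lemma \ref{generic} to $Y_i$ and to the map $(z,p)\mapsto\big(c(s,v,z,p)\big)_{v\in r[Y_i]}$. This gives $V$, $C$ and $d$. We let $d_i(y)$ be the coordinate of $d(y)$ indexed by $r(y)$, choose $t_i$ with $V_i\subseteq V$ by (\ref{dense}), and put $C_i:=C\cap V_i$.

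The union of the maps $d_i$ is continuous on $Y$, so it is not a coloring of $H$. This gives $i<j$ and $(y,y')\in H\cap(Y_i\times Y_j)$ with $d_i(y)=d_j(y')$. We keep $t_0,\dots,t_j$, discard the later words, and choose new words $t_{j+1},t_{j+2},\dots$ as follows.

Let $O_q$ and $O'_q$ be dense open subsets of $V_i$ and $V_j$ respectively, with $\bigcap_qO_q\subseteq C_i$ and $\bigcap_qO'_q\subseteq C_j$. If $l=j+1+2q$, then $t|l$ determines the part $\rho$ of $w$ which precedes $\hat t_l$ and the part $\sigma$ of $p$ which precedes $t_l$, and $N_\rho\times N_\sigma\subseteq V_i$. By (\ref{dense}), we can choose $t_l$ with $N_{\rho\hat t_l}\times N_{\sigma t_l}\subseteq O_q$. If $l=j+2+2q$, we ensure in the same way that $(w',p')\in O'_q$.

In the end $(w,p)\in C_i$ and $(w',p')\in C_j$, so the basic edge with parameters $(i,j,y,y',t)$ is monochromatic. This proves (a).

\head{The 3-coloring}\bigskip

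Let $x=(s,y,z,p)\in X_j$. We say that $x$ is {\bf ordinary} if all the words $s_l$ are finite. In this case we put
$$c(x):=\left\{\begin{array}{ll}
h^*(z)&\mbox{if }\liminf p=0,\\
a_j(\liminf p)&\mbox{otherwise,}
\end{array}\right.$$
so that $c(x)\in L_j(p)$. If $x$ is not ordinary, then its {\bf index} is the least $l<j$ such that $s_l$ is infinite, and we put
$$c(x):=\left\{\begin{array}{ll}
\max\big(\{0,2\}\setminus L_l(s_l)\big)&\mbox{if }\delta(l,j)=1,\\
1&\mbox{if }\delta(l,j)=2,\\
2&\mbox{if }\delta(l,j)=3,\\
h(y)&\mbox{if }\delta(l,j)\geq 4.
\end{array}\right.$$
This makes sense, since no list contains both $0$ and $2$. By the choice of $b_{l,j}$,
\begin{equation}\label{omit}
c(x)\notin L_i(b_{l,j})\quad\mbox{if }x\in X_j\mbox{ has index }l\mbox{ and }i<M.
\end{equation}
The ordinary points form an open set, and the points with a given index form a difference of two closed sets. The fibers of $\liminf$ are $\bD{3}$, and those of $h$ are $\bD{2}$. As $\xi\geq 2$, the map $c$ is $\bD{\xi+1}$-measurable.\bigskip

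Let $(x,x')$ be the limit of a sequence of basic edges. We must show that $c(x)\neq c(x')$. Passing to a subsequence, we may assume that the parameters $i<j$ are constant, and that the other parameters converge to $(y,y')\in H$ and $t\in(A^{\leq\omega})^\omega$. Let $p$ and $p'$ be the last coordinates of $x$ and $x'$.

Assume first that all the words $t_l$ are finite. By continuity, $(x,x')$ is the basic edge with parameters $(i,j,y,y',t)$. Both points are ordinary and $\liminf p=\liminf p'=0$, so $c(x)=h(y)\neq h(y')=c(x')$.

Otherwise, let $l$ be least such that $t_l$ is infinite. Along our sequence, the first $l$ words are eventually constant, and the length of the next one tends to infinity. There are four cases.\bigskip

\noindent$\bullet$ $l\geq j$. Both points are ordinary. Either $p$ ends with $t_l$ and $p'$ ends with $g_{ij}(t_l)$, or $p'$ ends with $t_l$ and $p$ ends with $g_{ji}(t_l)$. By (\ref{lists}), $L_i(p)\cap L_j(p')=\emptyset$, so the colors differ.\bigskip

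\noindent$\bullet$ $i<l<j$. The point $x$ is ordinary and $p$ ends with $b_{l,j}^\infty$, so $c(x)\in L_i(b_{l,j})$. The point $x'$ has index $l$, so $c(x')\notin L_i(b_{l,j})$ by (\ref{omit}).\bigskip

\noindent$\bullet$ $l=i$. The point $x$ is ordinary and $p=t_i$, so $c(x)\in L_i(t_i)$. The point $x'$ has index $i$ and $\delta(i,j)=1$, so $c(x')\notin L_i(t_i)$.\bigskip

\noindent$\bullet$ $l<i$. Both points have index $l$. Their second coordinates are $y$ and $y'$, since $(r_q)$ converges uniformly to the identity. If $\delta(l,i)$ and $\delta(l,j)$ are both at least $4$, then $c(x)=h(y)\neq h(y')=c(x')$. If not, then by (\ref{dist}) the set of these two distances is $\{1,2\}$, $\{2,3\}$ or $\{3,4\}$. The colors used at distances $1,2,3,4$ lie in $\{0,2\}$, $\{1\}$, $\{2\}$, $\{0,1\}$ respectively, and consecutive sets in this list are disjoint.\bigskip

This proves (b).\end{proof}

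\noindent{\bf Proof of the Theorem.} A closed graph on a $K_\sigma$ space is $K_\sigma$, so Theorem \ref{two} shows that $(*)$ is necessary in (b) and (c). We saw in the introduction that $\kappa_1$ must be finite in (c).

For the constructions, we can change the space. A nonempty closed subset of $X$ is a retract of $X$ ([K, 7.3]), so a closed graph on it has the same spectrum when viewed on $X$. In case (a), every zero-dimensional Polish space is homeomorphic to a closed subset of $X$ ([K, 7.8 and 7.10]). In case (c), $X$ is homeomorphic to $2^\omega$, so any zero-dimensional compact metrizable space may be used. In case (b), $X$ has an infinite partition into nonempty clopen sets, each containing a copy of $2^\omega$, so any countable sum of such compact spaces may be used. Note also that $\chi_\xi$ of a countable topological sum of graphs is the supremum of the numbers $\chi_\xi$ of the summands.

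The sequence $\vec\kappa$ takes finitely many values. Let $m$ be the least one. For each other value $n$, let $\zeta\geq 2$ be least with $\kappa_\zeta<n$. It is enough to find a closed graph $B_n$, on a space of the allowed kind, such that
$$\chi_\eta(B_n)=n\ \mbox{ if }1\leq\eta<\zeta,\qquad\chi_\zeta(B_n)\leq m.$$
Indeed, the sum of the graphs $B_n$ and of the complete graph on the discrete space $m$ then has spectrum $\vec\kappa$.\bigskip

\noindent(a) If $\zeta=\xi+1$, then Lemma \ref{baire} gives $B_n$. If $\zeta$ is a limit ordinal, then we take the sum of the graphs given by Lemma \ref{baire} for $1\leq\xi<\zeta$. If $m=2$, then every summand comes from a partial injection with closed graph and disjoint domain and range, and so does the sum.\bigskip

\noindent(b), (c) Assume first that $n$ is finite. We find $B_n$ on a compact space. If $\zeta=2$ we take $\mathbb{H}_n$, and if $\zeta=3$ we take $\mathbb{G}_n$. If $\zeta\geq 4$, then $\kappa_3\geq n>2$, so $m\geq 3$ by $(*)$. If moreover $\zeta=\xi+1$, then we apply Lemma \ref{main} to $\mathbb{H}_n$.

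Now let $\zeta$ be the supremum of a strictly increasing sequence $(\xi_k)$, with $\xi_0\geq 2$. Let $Y\subseteq 2^\omega$ be the space of $\mathbb{H}_n$, and let $\gamma$ be a continuous $n$-coloring of $\mathbb{H}_n$. Choose $k_0$ such that $\gamma(y)$ depends only on $y|k_0$. Lemma \ref{main}, applied to $\xi_k$, $k_0+k$ and $\mathbb{H}_n$, gives $G_k$ and $f_k$, on a space that we view as a closed subset of $2^\omega$. Let $B_n$ be the graph on $(\omega+1)\times Y\times 2^\omega$ whose edges are\smallskip

- the pairs $\big((k,f_k(x),x),(k,f_k(x'),x')\big)$ with $k\in\omega$ and $(x,x')\in G_k$,\smallskip

- the pairs $\big((\omega,y,x),(\omega,y',x')\big)$ with $(y,y')\in\mathbb{H}_n$ and $x,x'\in 2^\omega$.\smallskip

\noindent By Lemma \ref{main}(c), $B_n$ is closed, and applying $\gamma$ to the second coordinate gives a continuous $n$-coloring of it. As $B_n$ contains a copy of each $G_k$, we have $\chi_\eta(B_n)=n$ for $\eta<\zeta$. Each edge lies in one of the countably many closed sets $\{k\}\times Y\times 2^\omega$, $k\leq\omega$, and each of them has a $\bD{\zeta}$-measurable 3-coloring. The union of these colorings has $\bS{\zeta}$ fibers, hence $\bD{\zeta}$ fibers. So $\chi_\zeta(B_n)\leq 3\leq m$.

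Finally, the value $n=\aleph_0$ occurs only in case (b). We then take the sum of the compact graphs just constructed, for the same $\zeta$ and all finite $n\geq 3$.\hfill$\square$

\section{References}

\noindent[C-M-S-V]\ \ R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, Minimal definable graphs of definable chromatic number at least three, {\it Forum Math. Sigma} 9 (2021)

\noindent[G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, {\it preprint}, arXiv:2604.05554

\noindent[K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer, 1995

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent[L]\ \ D. Lecomte, Continuous 2-colorings and topological dynamics, arXiv:2307.00851

\noindent[L-Z1]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), 2345-2373

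\noindent[L-Z2]\ \ D. Lecomte and M. Zelen\'y, Descriptive complexity of countable unions of Borel rectangles, {\it Topology Appl.} 166 (2014), 66-84

\noindent[L-Z3]\ \ D. Lecomte and M. Zelen\'y, Borel chromatic number of closed graphs, {\it Fund. Math.} 234 (2016), 163-169

\noindent[Ma]\ \ J. Matou\v sek, {\it Using the Borsuk-Ulam Theorem}, Springer, 2003

\noindent[M]\ \ T. M\'atrai, On the closure of Baire classes under transfinite convergences, {\it Fund. Math.} 183 (2004), 157-168

\noindent[Mi]\ \ B. D. Miller, The graph-theoretic approach to descriptive set theory, {\it Bull. Symbolic Logic} 18 (2012), 554-575

\noindent[R-L-Z]\ \ N. de Rancourt, D. Lecomte and M. Zelen\'y, Continuous colorings on compact spaces, arXiv:2509.18680

\noindent[S]\ \ J. R. Steel, Forcing with tagged trees, {\it Ann. Math. Logic} 15 (1978), 55-74

\noindent[W]\ \ F. Weilacher, LCLs in the Borel hierarchy, {\it preprint}, arXiv:2601.19046

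\end{document}
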